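\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Gluing instantons by inversion: a short proof of the Martinazzi-Rivi\`ere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martinazzi and Rivi\`ere proved that an instanton can be glued to an $SU(2)$-connection $A$ on $\R^4$ with $F_A(0)\ne0$, across an annulus $B_\rho\setminus B_{\tau\rho}$ of universal ratio $\tau\in(0.3,0.4)$, so that the Chern class changes by $8\pi^2$ and
$$YM(\hat A)\le YM(A)+8\pi^2-\varepsilon_0|F_A(0)|^2\rho^4 .$$
We give a short proof, based on the inversion which exchanges the two boundary spheres of the annulus. With a suitable cut-off, the curvature in the annulus is to leading order the sum of a constant form and an inverted constant form, and the energy follows from Pythagoras' theorem. Every $\tau\le0.4$ is admissible, with $\varepsilon_0=1/4$.
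\end{abstract}

\section{Introduction}

In conformally invariant variational problems, a minimizing sequence can leave its topological class by forming a bubble, and each bubble carries a definite amount of energy. A standard way to exclude this is to show that a bubble can be attached to a given configuration for strictly less than that amount. Such a strict inequality is a matter of comparing small quantities, and the comparison is most delicate when the region available for the gluing is prescribed.

\subsection{The Brezis-Coron construction in dimension $2$}

The model is the theorem of Brezis and Coron \cite{BC}; see also Jost \cite{Jos}. If $u$ is a smooth map from a planar domain into $S^2$ and $\nabla u(0)\neq0$, one can change its degree by $1$ or by $-1$ inside a small disk of radius $\rho$, while adding at most $8\pi-\varepsilon_0|\nabla u(0)|^2\rho^2$ to the Dirichlet energy. The bubble is joined to $u$ across an annulus whose radii have a fixed ratio. Consequently the energy spent in the annulus has the same order as the energy removed, and their leading coefficients have to be computed.

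\subsection{Instanton insertion in dimension $4$}

Martinazzi and Rivi\`ere \cite{MR} obtained the corresponding result for connections. For a smooth $su(2)$-valued $1$-form $A$ on $\R^4$ with curvature $F_A\in L^2$, set
$$YM(A):=\int_{\R^4}|F_A|^2\,dx^4,\qquad c_2(A):=\int_{\R^4}\tr(F_A\wedge F_A).$$
We write $P_+$ and $P_-$ for the self-dual and anti-self-dual projections, and $B_r$ for the ball of radius $r$ centred at $0$. The first part of the next statement is \cite[Theorem 1]{MR}, where it is proved for some $\tau\in(0.3,0.4)$ and with some universal $\varepsilon_0>0$ in place of $1/4$.

\begin{Th}\label{th1}
Let $A$ be a smooth $su(2)$ connection form on $\R^4$ with finite Yang-Mills energy, and set $F:=F_A(0)$. Suppose that
\begin{equation}\label{hyp}
F\ne0,\qquad |P_+F|\le|P_-F|,
\end{equation}
and fix $\tau\in(0,0.4]$. For every sufficiently small $\rho>0$ there is a smooth connection form $\hat A$ on $\R^4$, gauge equivalent to $A$ on $\R^4\setminus B_\rho$ and equal to a self-dual instanton on $B_{\tau\rho}$, such that
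\begin{equation}\label{chern}
c_2(\hat A)=c_2(A)-8\pi^2
\end{equation}
and
\begin{equation}\label{gain}
YM(\hat A)\le YM(A)+8\pi^2-\frac14|F|^2\rho^4 .
\end{equation}
More generally, if one only assumes $P_-F\ne0$ and $\tau\in(0,1)$, the same holds with \eqref{gain} replaced by
\begin{equation}\label{general}
YM(\hat A)\le YM(A)+8\pi^2-\frac{\pi^2}{1-\tau^4}\left(\frac19|P_-F|^2-\tau^4|F|^2\right)\rho^4+C\rho^5 ,
\end{equation}
where $C$ depends only on $A$ and $\tau$.
\end{Th}

\begin{Rm}
Pulling back by a reflection of $\R^4$ exchanges $P_+$ with $P_-$ and changes the sign of $c_2$. Hence, if $F\neq0$ and $|P_-F|\le|P_+F|$, one can insert an anti-self-dual instanton, with $c_2(\hat A)=c_2(A)+8\pi^2$ and the same bound \eqref{gain}.
\end{Rm}

The proof in \cite{MR} extends the boundary values of $A$ radially into the annulus and interpolates with a linear cut-off. The anti-self-dual curvature is expanded in a moving frame of $S^3$, the resulting products are integrated over the sphere, and the sign of the total is decided by an explicit function of $\tau$ involving logarithms. The reported margin is about $1\%$ in the worst case.

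We arrange the gluing so that these computations do not arise. We regard the self-dual instanton as the image of a \emph{fixed} anti-self-dual instanton $W$ under the inversion $\sigma$ which exchanges $\partial B_\rho$ and $\partial B_{\tau\rho}$, and consider
$$\eta A+\sigma^*(\eta W),\qquad \eta=\frac{1-\tau^4\rho^4|x|^{-4}}{1-\tau^4}\quad\text{in the annulus}.$$
If $H=F_W(0)$, the curvature of this form in the annulus is
$$\frac{(F-\tau^2H)+\sigma^*(H-\tau^2F)}{1-\tau^4}+O(\rho).$$
The two terms of the numerator are orthogonal in $L^2$, and $\sigma^*$ is an isometry of $L^2$. This determines the energy up to $O(\rho^5)$.

Several ingredients have a history. Grafting an instanton, and rotating it so that the interaction term $\langle F,H\rangle$ lowers the energy, goes back to Taubes \cite{Tau}; see also Isobe-Marini \cite{IM} and Yin \cite{Yin}. Connected sums of connections by inversion are described in \cite[Section 7.2]{DK}. The orthogonality mentioned above appears in \cite[Section 2.3]{Yin}, as the result of a computation in coordinates, and sums of constant and inverted constant forms describe the curvature of Yang-Mills fields on necks \cite{WY}. Our cut-off interpolates harmonically between the leading terms. This follows the idea of the biharmonic interpolations of Bauer-Kuwert \cite{BK} for the Willmore energy and Malchiodi-Malizia \cite{MM} for the Weyl energy. Finally, the elementary choice of rotation in Lemma \ref{rotation} is that of \cite{MR}, and we include its proof. The contribution of this note is the choice of $\sigma$ and $\eta$ above, with the closed formula \eqref{expansion} that it gives for every fixed $\tau$.

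Estimate \eqref{general} also contains the result of Taubes' type stated as \cite[Theorem 2]{MR}, which is proved there by a separate construction.

\begin{Th}\label{th2}
Let $A$ be a smooth $su(2)$ connection form on $\R^4$ with finite energy and $P_-F_A(0)\ne0$. Let $0<b<1<a$ and $M>0$. For every sufficiently small $\rho>0$ there is a smooth $\hat A$, gauge equivalent to $A$ on $\R^4\setminus B_{\rho^b}$ and equal to a self-dual instanton on $B_{\rho^a}$, which satisfies \eqref{chern} and $YM(\hat A)\le YM(A)+8\pi^2-M\rho^4$.
\end{Th}

\section{Preliminaries and notations}

\subsection{Connection forms, curvatures and instantons}

We use the normalizations of \cite{MR}. A point of $\R^4$ is the quaternion $x=x_1+x_2\mathbf i+x_3\mathbf j+x_4\mathbf k$, with Euclidean length $|x|$. Representing quaternions by complex $2\times2$ matrices, $SU(2)$ is the unit sphere and $su(2)=\im\,\mathbb H$. On $su(2)$ we take the scalar product $\langle p,q\rangle=-\tr(pq)$, for which $\mathbf i,\mathbf j,\mathbf k$ are orthogonal of length $\sqrt2$. The forms $dx_i\wedge dx_j$, $i<j$, are orthonormal. The curvature $F_A=dA+A\wedge A$ satisfies
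\begin{equation}\label{trace}
\tr(F_A\wedge F_A)=\left(|P_-F_A|^2-|P_+F_A|^2\right)dx^4=d\,\cs(A),
\end{equation}
where $\cs(A):=\tr\left(A\wedge dA+\frac23A\wedge A\wedge A\right)$ is the Chern-Simons form. Recall that the $L^2$-norm of $2$-forms is conformally invariant in dimension $4$.

The standard instantons of scale $1/\lambda$ and $1/\mu$ are
$$SD_\lambda=\frac{\lambda^2\,\im(x\,d\ov x)}{1+\lambda^2|x|^2},\qquad ASD_\mu=\frac{\mu^2\,\im(\ov x\,dx)}{1+\mu^2|x|^2}.$$
Their curvatures are given by the classical formulas (see \cite[Chapter II]{At})
$$F_{SD_\lambda}=\frac{\lambda^2\,dx\wedge d\ov x}{(1+\lambda^2|x|^2)^2},\qquad F_{ASD_\mu}=\frac{\mu^2\,d\ov x\wedge dx}{(1+\mu^2|x|^2)^2},$$
and are respectively self-dual and anti-self-dual. Explicitly,
\begin{equation}\label{dxdx}
d\ov x\wedge dx=2\sqrt2\,(\mathbf i\,\omega_1+\mathbf j\,\omega_2+\mathbf k\,\omega_3),
\end{equation}
where $\omega_1=(dx_1\wedge dx_2-dx_3\wedge dx_4)/\sqrt2$, and $\omega_2,\omega_3$ are obtained by permuting $x_2,x_3,x_4$ cyclically. These three forms are an orthonormal basis of the anti-self-dual forms. Thus $|d\ov x\wedge dx|^2=48$, and by \eqref{trace}
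\begin{equation}\label{quantum}
c_2(ASD_\mu)=YM(ASD_\mu)=48\cdot2\pi^2\int_0^\infty\frac{r^3\,dr}{(1+r^2)^4}=8\pi^2 .
\end{equation}

\subsection{Gauge changes and a normal form at the origin}

A map $g$ with values in $SU(2)$ acts by $A^g:=g^{-1}Ag+g^{-1}dg$. Since $F_{A^g}=g^{-1}F_Ag$, this preserves $|P_\pm F_A|$ pointwise.

To a constant $su(2)$-valued $2$-form $K$ we associate its linear primitive
$$a_K(x):=\tfrac12K(x,\cdot),\qquad da_K=K .$$
A smooth connection form $A$ is called \emph{normalized} if $A=a_F+O(|x|^2)$ at the origin, where $F=F_A(0)$. By Taylor's formula one then also has $d(A-a_F)=O(|x|)$. This property is preserved by constant gauge changes. The instanton $ASD_\mu$ is normalized, because $a_K=\im(\ov x\,dx)$ for $K=d\ov x\wedge dx$.

\begin{Lma}\label{gauge}
Every smooth connection form on $\R^4$ is smoothly gauge equivalent to a normalized one.
\end{Lma}

\begin{proof}
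If $A=\sum A_l\,dx_l$, the gauge change $\exp(-\sum x_lA_l(0))$ reduces us to the case $A(0)=0$. The linear part $L$ of $A$ then satisfies $dL=F_A(0)=:F$. So $L-a_F$ is closed, and equals $dq$ for an $su(2)$-valued quadratic form $q$. For $g=\exp(-q)$ we get $A^g=L-dq+O(|x|^2)=a_F+O(|x|^2)$ and $F_{A^g}(0)=F$.
\end{proof}

\section{Instanton insertion and proof of Theorem \ref{th1}}

By Lemma \ref{gauge} we may assume that $A$ is normalized. Fix $\tau\in(0,1)$ and $\mu>0$, and set
$$W:=ASD_\mu,\qquad F:=F_A(0),\qquad H:=F_W(0)=\mu^2\,d\ov x\wedge dx .$$
The constants in $O(\cdot)$ may depend on $A$, $\tau$ and $\mu$, but not on $\rho$. Let
$$N:=\{\tau\rho<|x|<\rho\},\qquad \sigma(x):=f(x)\,x,\qquad f(x):=\frac{\tau\rho^2}{|x|^2}.$$
The inversion $\sigma$ is an orientation-reversing conformal involution of $\R^4\setminus\{0\}$, with conformal factor $f$. It maps $N$ onto itself and exchanges the two components of the complement of $N$.

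By a \emph{cut-off} we mean a radial Lipschitz function $\eta$ equal to $0$ for $|x|\le\tau\rho$ and to $1$ for $|x|\ge\rho$. Given a cut-off, we define on $\R^4\setminus\{0\}$
\begin{equation}\label{glue}
\check A:=\eta A+\sigma^*(\eta W),\qquad \hat A:=\check A^{\,\ov u},\qquad\text{where } u:=\frac x{|x|}.
\end{equation}
Thus $\check A=A$ for $|x|\ge\rho$, and $\check A=\sigma^*W$ for $0<|x|\le\tau\rho$. In particular $\hat A$ is gauge equivalent to $A$ on $\R^4\setminus B_\rho$. Energy and Chern class can be computed on either $\hat A$ or $\check A$.

\begin{Lma}\label{topology}
In $B_{\tau\rho}$ we have $\hat A=SD_\lambda$, with $\lambda=(\mu\tau\rho^2)^{-1}$. If $\eta$ is smooth, then $\hat A$ is smooth on $\R^4$ and satisfies \eqref{chern}.
\end{Lma}

\begin{proof}
We have $\im(\ov x\,dx)=|x|^2\,\ov u\,du$ and $\im(x\,d\ov x)=|x|^2\,u\,d\ov u$. Since $u\circ\sigma=u$ and $\mu|\sigma(x)|=(\lambda|x|)^{-1}$,
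$$\sigma^*W=\frac{\mu^2|\sigma|^2}{1+\mu^2|\sigma|^2}\,\ov u\,du=\frac{\ov u\,du}{1+\lambda^2|x|^2}.$$
As $du\,\ov u=-u\,d\ov u$, it follows that in $B_{\tau\rho}\setminus\{0\}$
$$\hat A=u\,(\sigma^*W)\,\ov u+u\,d\ov u=\left(1-\frac1{1+\lambda^2|x|^2}\right)u\,d\ov u=SD_\lambda .$$
So $\hat A$ extends smoothly across the origin, and it is smooth everywhere if $\eta$ is.

On $\partial B_{\tau\rho}$ the map $\sigma$ is the dilation $x\mapsto x/\tau$ onto $\partial B_\rho$. Hence \eqref{trace} and Stokes' theorem give
$$\int_N\tr(F_{\check A}\wedge F_{\check A})=\int_{\partial B_\rho}\big(\cs(A)-\cs(W)\big)=\int_{B_\rho}\big(\tr(F_A\wedge F_A)-\tr(F_W\wedge F_W)\big).$$
The region $\R^4\setminus B_\rho$ contributes $\int_{\R^4\setminus B_\rho}\tr(F_A\wedge F_A)$ to $c_2(\hat A)$. Since $\sigma$ reverses orientation, $B_{\tau\rho}$ contributes $-\int_{\R^4\setminus B_\rho}\tr(F_W\wedge F_W)$. The sum is $c_2(A)-c_2(W)$, and we conclude by \eqref{quantum}.
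\end{proof}

We compute the energy for the cut-off $\eta_0$ given in $N$ by
$$\eta_0:=\frac{1-\tau^4\rho^4|x|^{-4}}{1-\tau^4}=\frac{1-\tau^2f^2}{1-\tau^4}.$$

\begin{Lma}\label{energy}
For $\eta=\eta_0$ we have, as $\rho\to0$,
\begin{equation}\label{expansion}
YM(\hat A)=YM(A)+8\pi^2+\frac{\pi^2\rho^4}{1-\tau^4}\Big(\tau^4|F|^2+\tau^4|H|^2-2\tau^2\langle F,H\rangle\Big)+O(\rho^5).
\end{equation}
\end{Lma}

\begin{proof}
Let $K$ be a constant $2$-form. Since $d\sigma(v)=fv+df(v)\,x$ and $K(x,x)=0$, we have
\begin{equation}\label{key}
\sigma^*a_K=f^2a_K .
\end{equation}
This has two consequences. First, $(1-\tau^4)\,\eta_0a_K=a_K-\tau^2\sigma^*a_K$ in $N$, so that
\begin{equation}\label{dK}
(1-\tau^4)\,d(\eta_0a_K)=K-\tau^2\sigma^*K\qquad\text{in }N.
\end{equation}
Second, $\sigma^*K=d(f^2a_K)$ has mean zero on $N$. Indeed, each coefficient $h$ of $f^2a_K$ is homogeneous of degree $-3$, so $\int_{\partial B_r}h\,x_i/|x|$ does not depend on $r$, and $\int_N\partial_ih\,dx^4=0$ by the divergence theorem. Together with conformal invariance, this gives for any constant $2$-forms $K$ and $K'$
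\begin{equation}\label{pyth}
\int_N|K'+\sigma^*K|^2\,dx^4=\frac{\pi^2}2(1-\tau^4)\rho^4\left(|K'|^2+|K|^2\right),
\end{equation}
the factor in front being the volume of $N$.

On $N$ we have $0\le\eta_0\le1$, $d\eta_0=O(\rho^{-1})$ and $\tau\le f\le\tau^{-1}$. Since $A$ and $W$ are normalized, $\check A\wedge\check A=O(\rho^2)$ on $N$, and the differentials of $\eta_0(A-a_F)$ and $\sigma^*(\eta_0(W-a_H))$ are $O(\rho)$. By \eqref{dK} and $\sigma\circ\sigma=\mathrm{id}$, we obtain in $N$
$$F_{\check A}=d(\eta_0a_F)+\sigma^*d(\eta_0a_H)+O(\rho)=\frac{(F-\tau^2H)+\sigma^*(H-\tau^2F)}{1-\tau^4}+O(\rho).$$
The main term is $O(1)$, so \eqref{pyth} yields
$$\int_N|F_{\check A}|^2\,dx^4=\frac{\pi^2\rho^4}{2(1-\tau^4)}\Big((1+\tau^4)\big(|F|^2+|H|^2\big)-4\tau^2\langle F,H\rangle\Big)+O(\rho^5).$$
Outside $N$, conformal invariance and \eqref{quantum} give
\begin{align*}
\int_{\R^4\setminus N}|F_{\check A}|^2\,dx^4&=\int_{\R^4\setminus B_\rho}\big(|F_A|^2+|F_W|^2\big)\,dx^4\\
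&=YM(A)+8\pi^2-\frac{\pi^2\rho^4}2\big(|F|^2+|H|^2\big)+O(\rho^5).
\end{align*}
Adding the last two formulas proves \eqref{expansion}.
\end{proof}

It remains to make $\langle F,H\rangle$ large by a constant gauge change.

\begin{Lma}\label{rotation}
If $P_-F\neq0$, there is $g_0\in SU(2)$, independent of $\mu$, such that
$$\langle g_0^{-1}Fg_0,H\rangle\ge\frac13|P_-F|\,|H| .$$
\end{Lma}

\begin{proof}
Write $P_-F=\sum_{l=1}^3p_l\,\omega_l$ with $p_l\in su(2)$. By \eqref{dxdx},
$$\langle g_0^{-1}Fg_0,H\rangle=\langle P_-F,g_0Hg_0^{-1}\rangle=\frac{|H|}{\sqrt3}\sum_{l=1}^3\langle p_l,e_l\rangle ,$$
where $(e_1,e_2,e_3):=g_0(\mathbf i,\mathbf j,\mathbf k)g_0^{-1}/\sqrt2$. Every positively oriented orthonormal basis of $su(2)$ has this form, since conjugation maps $SU(2)$ onto $SO(3)$. Pick $m$ with $|p_m|\ge|P_-F|/\sqrt3$, and take such a basis with $e_m=p_m/|p_m|$. Reversing both of the other vectors preserves the orientation, so we can arrange that $\sum_{l\ne m}\langle p_l,e_l\rangle\ge0$. Then $\sum_l\langle p_l,e_l\rangle\ge|P_-F|/\sqrt3$.
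\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1} (completed).}
Suppose that $P_-F\ne0$, which holds in particular under \eqref{hyp}. Replace $A$ by the normalized form $A^{g_0}$, with $g_0$ as in Lemma \ref{rotation}, and choose $\mu$ so that $\tau^2|H|=\frac13|P_-F|$. Neither choice involves $\rho$. We get
$$\tau^4|H|^2-2\tau^2\langle F,H\rangle\le\frac19|P_-F|^2-\frac29|P_-F|^2=-\frac19|P_-F|^2 ,$$
so Lemma \ref{energy} gives \eqref{general} for the cut-off $\eta_0$.

To make $\hat A$ smooth, fix $\rho$ and view $\eta_0$ as a function of $r=|x|$. Take $\psi_k\in C_c^\infty((\tau\rho,\rho))$ with $\int\psi_k=1$ and $\psi_k\to\eta_0'$ in $L^2$. The smooth cut-offs $\eta_k(r):=\int_0^r\psi_k$ converge to $\eta_0$ uniformly, and $d\eta_k\to d\eta_0$ in $L^2(N)$. The corresponding curvatures $F_{\check A}$ therefore converge in $L^2(N)$, and outside $N$ they do not depend on $k$. For $k$ large the energy differs from that for $\eta_0$ by less than $\rho^5$. For this smooth cut-off, \eqref{general} holds with $C+1$ in place of $C$, and the remaining properties of $\hat A$ follow from \eqref{glue} and Lemma \ref{topology}.

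Finally, \eqref{hyp} implies $|P_-F|^2\ge\frac12|F|^2$. For $\tau\le0.4$ we have $\tau^4\le0.0256$, whence
$$\frac{\pi^2}{1-\tau^4}\left(\frac19|P_-F|^2-\tau^4|F|^2\right)\ge\pi^2\left(\frac1{18}-0.0256\right)|F|^2>0.29\,|F|^2 .$$
Since $F\ne0$, \eqref{gain} follows from \eqref{general} for $\rho$ small enough. \hfill$\square$

\begin{Rm}
The last step shows that, under \eqref{hyp}, every $\tau<18^{-1/4}\approx0.485$ is admissible if $1/4$ is replaced in \eqref{gain} by $\varepsilon_0=\pi^2\left(\frac1{18}-\tau^4\right)$.
\end{Rm}

\section{Proof of Theorem \ref{th2}}

With $F=F_A(0)$, fix $\tau\in(0,1)$ such that $\tau^4|F|^2<\frac19|P_-F|^2$, and apply the second part of Theorem \ref{th1} with radius $\rho^b$. For $\rho$ small we have $B_{\rho^a}\subset B_{\tau\rho^b}$, and \eqref{general} gives $YM(\hat A)\le YM(A)+8\pi^2-c\rho^{4b}$, with $c>0$ independent of $\rho$. As $b<1$, we have $c\rho^{4b}\ge M\rho^4$ for $\rho$ small enough. \hfill$\square$

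\end{document}
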